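\documentclass{elsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\la}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\opp}{^\textit{o}}
\newcommand{\Mod}[1]{\mathrm{Mod}({#1})}
\newcommand{\Prod}[1]{\mathrm{Prod}({#1})}
\newcommand{\Htp}[1]{\mathbf{K}({#1})}
\newcommand{\Cpx}[1]{\mathbf{C}({#1})}
\newcommand{\D}{\mathbf{D}}

\begin{document}

\begin{frontmatter}

\title{Relative derived categories and the dual of Brown representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A module $E$ determines a relative derived category, in which a chain map is
inverted if $\Hom(-,E)$ turns it into a quasi--isomorphism. We show that ZFC
proves neither that this category is always locally small nor that unbounded
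complexes always have resolutions relative to $E$. Each assertion implies the
existence of a proper class of measurable cardinals, and both follow from
Vop\v enka's principle. If there is no measurable cardinal, they fail for a
countable cogenerator over a finite hereditary ring. In ZFC alone we construct a
complete AB5 category with an injective cogenerator whose derived category is
not locally small. Each example also yields an additive category with a product
generator whose homotopy category violates Brown representability for the dual.
\end{abstract}

\begin{keyword}
Brown representability, Relative derived category, Unbounded resolution,
Product generator, Measurable cardinal \MSC 18G25, 18G80, 18G35, 03E55
\end{keyword}

\end{frontmatter}

\section*{Introduction}

A triangulated category with products satisfies {\em Brown representability for
the dual} when all its homological functors to abelian groups which commute with
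products are representable. For the homotopy category $\Htp\B$ of an additive
category $\B$ with products, this property is tied to the existence of a {\em
product generator}. This is an object $E$ with $\B=\Prod E$, where $\Prod E$
consists of the direct summands of products of copies of $E$. Modoi and
\v S\v tov\'\i\v cek proved that a product generator is necessary
\cite[Theorem 2]{MS}. Modoi proved that it is sufficient, provided that $\B$ has
split idempotents and has kernels or images \cite[Theorem 10]{M1}. The case of a
module category was then studied by Breaz \cite{Br}.

This proviso leaves out the typical example, namely $\B=\Prod E$ for an object
$E$ of a complete abelian category $\A$. Here representability is particularly
desirable, because it is connected with a basic problem of homological algebra.
Call a chain map an {\em $E$-equivalence} if $\A(-,E)$ sends it to a
quasi--isomorphism, and let $\D_E(\A)$ be obtained by inverting these maps. Can
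every unbounded complex be resolved, up to $E$-equivalence, by objects of
$\Prod E$? Is $\D_E(\A)$ locally small?

When $E$ is an injective cogenerator, $\D_E(\A)$ is the usual derived category.
The answers are then positive for module categories \cite{Sp}, for categories
with exact products \cite{BN}, for Grothendieck categories \cite{AJS}, for
categories with a left--complete derived category \cite{M2}, and for the duals
of locally presentable categories \cite{PS}. For relative theories, Christensen
and Hovey \cite{CH} constructed model structures under additional hypotheses.
Chach\'olski, Neeman, Pitsch and Scherer \cite{CNPS} constructed resolutions
under a relative form of the axiom AB4*-$n$. They also showed that their
construction can fail over a noetherian ring; in that example, however, $E$ is
injective, and resolutions exist for other reasons (see \cite{V}). On the
negative side, Casacuberta and Neeman \cite{CN} showed that a derived category
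need not be locally small. In their example, which goes back to Freyd, already
$\Ext^1$ is a proper class, so there are not enough injectives. As far as we
know, the two questions have remained open both for injective cogenerators and
for arbitrary modules.

We answer them in both settings. For injective cogenerators the answers are
negative in ZFC, even in a complete category which satisfies all the axioms of a
Grothendieck category except the existence of a generator. For modules the
answers depend on set theory. They are positive under Vop\v enka's principle,
and a positive answer to either question implies that there is a proper class of
measurable cardinals. If there is no measurable cardinal, a counterexample
exists over the path algebra of the quiver with two vertices and three parallel
arrows. In all the counterexamples the $E$-equivalences are not the weak
equivalences of any model structure, and $\Htp{\Prod E}\opp$ does not satisfy
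Brown representability. In particular the proviso in Modoi's theorem cannot be
removed.

The obstruction is a matter of size. We arrange that passing to a cosyzygy
replaces a vector space by its double dual. This is harmless for a complex which
is bounded below. But a resolution of a complex which extends indefinitely to
the left would give an infinite decreasing sequence of cardinals. Several
ingredients are borrowed. The fixed point equation and the tower of
approximations to it come from the theory of terminal coalgebras \cite{L,Ba},
and the towers of complexes follow Spaltenstein \cite{Sp}. The realization of the
dual of the category of vector spaces inside a module category rests on the
theorems of \L o\'s and Isbell (see \cite{EM,I}).

The paper has four sections. Section \ref{towers} fixes the terminology and
builds the tower of double duals. Section \ref{zfc} gives the example with an
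injective cogenerator, and Section \ref{modules} gives the examples over rings.
Section \ref{large} contains the positive results and the resulting independence
theorem. It ends with some questions which we do not settle.

\section{Local complexes and a tower of double duals}\label{towers}

Let $\A$ be a complete abelian category and let $E\in\A$. We write $\Cpx\A$ for
the category of complexes, and regard objects as complexes concentrated in
degree $0$. A complex $B$ is {\em $E$-acyclic} if $\A(B,E)$ is acyclic. Thus
$\D_E(\A)$ is the Verdier quotient of $\Htp\A$ by the $E$-acyclic complexes. We
call it {\em locally small} if, for any two complexes, some set of fractions
represents all morphisms between them.

A complex $I$ is {\em $E$-local} if the total complex $\Hom^\bullet(B,I)$ is
acyclic for every $E$-acyclic $B$. In this case
$\Htp\A(Y,I)\cong\D_E(\A)(Y,I)$ for all $Y$. The $E$-local complexes include $E$
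and are closed under shifts, cones, products and summands. An {\em
$E$-resolution} of $X$ is an $E$-equivalence from $X$ to an $E$-local complex
with entries in $\Prod E$. We consider three properties of $E$:
\begin{itemize}
\item[(P1)] The category $\D_E(\A)$ is locally small.
\item[(P2)] Every complex admits an $E$-equivalence to a complex with entries in
$\Prod E$.
\item[(P3)] The category $\Htp{\Prod E}\opp$ satisfies Brown representability.
\end{itemize}
If every complex has an $E$-resolution, then (P1) and (P2) hold.

\begin{lem}\label{formal} With the notation above:
\begin{itemize}
\item[{\rm a)}] {\rm(P3)} implies {\rm(P2)}.
\item[{\rm b)}] If the $E$-equivalences are the weak equivalences of a model
structure on $\Cpx\A$, then {\rm(P1)} holds.
\item[{\rm c)}] Let $S$ and $X$ be complexes. Suppose that for every cardinal
$\kappa$ there are chain maps $X\stackrel{w}\to X'\stackrel{j}\to I$ such that
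$w$ is an $E$-equivalence, $I$ is $E$-local, and the image of
$\Htp\A(S,X')\to\Htp\A(S,I)$ has more than $\kappa$ elements. Then {\rm(P1)}
fails.
\end{itemize}
\end{lem}

\begin{pf}
a) For a complex $X$, the restriction of $\Htp\A(X,-)$ to $\Htp{\Prod E}$ is
homological and preserves products. If $I$ represents it, the universal map
$X\to I$ induces bijections on maps to all shifts of $E$. Hence it is an
$E$-equivalence.

b) The homotopy category of a model category is locally small. Its canonical
functor to $\D_E(\A)$ is full, since every morphism there is a fraction of chain
maps.

c) Composition with $jw$ maps $\D_E(\A)(S,X)$ to $\Htp\A(S,I)$, and sends the
fraction $w^{-1}f$ to $jf$. So there are more than $\kappa$ morphisms $S\to X$,
for every $\kappa$.
\end{pf}

An inverse system $(I_\xi)$ of complexes, indexed by the ordinals, will be called
an {\em $E$-tower} if each map $I_\xi\to\varprojlim_{\eta<\xi}I_\eta$ is an
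epimorphism, split in every degree, whose kernel is a product of bounded
complexes with entries in $\Prod E$.

\begin{lem}\label{tower}
All terms of an $E$-tower are $E$-local.
\end{lem}

\begin{pf}
Let $B$ be $E$-acyclic and put $C_\xi=\Hom^\bullet(B,I_\xi)$. The kernels in the
definition are $E$-local, so $C_\xi\to\varprojlim_{\eta<\xi}C_\eta$ is surjective
with acyclic kernel. Let $x\in C_\zeta$ be a cycle, with images $x_\xi\in C_\xi$.
We construct compatible elements $y_\xi$ with $dy_\xi=x_\xi$, for $\xi\le\zeta$.
Given $(y_\eta)_{\eta<\xi}$, lift this family to $y\in C_\xi$. Then $x_\xi-dy$ is
a cycle in the kernel, so it equals $dy'$ for some $y'$ in the kernel. Put
$y_\xi=y+y'$. In the end $x=dy_\zeta$.
\end{pf}

Now fix a field $k$, and write $Z^*$ for the dual of a vector space $Z$. The
functor $Z\mapsto Z^{**}$ is exact. By the Erd\H os--Kaplansky theorem,
\begin{equation}\label{growth}
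\dim(k\oplus Z^{**})>\dim Z\quad\hbox{for every }Z.
\end{equation}
By a {\em pair} $(Z,z)$ we mean a vector space with a linear map
$z:Z^{**}\to Z$. A morphism $(Z,z)\to(Z',z')$ is a linear map $p$ with
$pz=z'p^{**}$.

\begin{lem}\label{duals}
There is an inverse system of pairs $(Z_\xi,z_\xi)$, indexed by the ordinals and
with surjective transition maps, such that:
\begin{itemize}
\item[{\rm a)}] $Z_0=0$, and $Z_\lambda=\varprojlim_{\xi<\lambda}Z_\xi$ for limit
ordinals $\lambda$.
\item[{\rm b)}] If $K$ is the kernel of $Z_{\xi+1}\to Z_\xi$, then $z_{\xi+1}$
vanishes on $K^{**}$.
\item[{\rm c)}] The cardinals $\dim Z_\xi$ increase strictly with $\xi$.
\item[{\rm d)}] For $\xi>0$ there are a vector $0\ne e\in Z_\xi$ and a subspace
$T\subseteq Z_\xi^{**}$ such that $z_\xi$ is injective on $T$ and
$Z_\xi=ke\oplus z_\xi(T)$.
\end{itemize}
\end{lem}

\begin{pf}
Put $FZ=k\oplus Z^{**}$. We construct the spaces $Z_\xi$, surjective transition
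maps $p_{\xi,\eta}$, and surjections $\mu_\xi:FZ_\xi\to Z_\xi$ such that
$p_{\xi,\eta}\mu_\xi=\mu_\eta F(p_{\xi,\eta})$. The map $z_\xi$ will be the
restriction of $\mu_\xi$ to $Z_\xi^{**}$.

Start with $Z_0=0$. At a successor, put
\[Z_{\xi+1}=FZ_\xi,\qquad p_{\xi+1,\xi}=\mu_\xi,\qquad \mu_{\xi+1}=F(\mu_\xi).\]
The required identities and b) are immediate. Moreover, for $\eta<\xi$,
\[p_{\xi+1,\eta+1}=p_{\xi,\eta+1}\mu_\xi=\mu_{\eta+1}F(p_{\xi,\eta+1})
=F(\mu_\eta p_{\xi,\eta+1})=F(p_{\xi,\eta}).\]

At a limit ordinal $\lambda$, define $Z_\lambda$ by a). The projections
$p_{\lambda,\xi}$ are surjective, since an element can be lifted step by step.
The last formula identifies $\varprojlim FZ_\xi$ with
$\varprojlim Z_{\xi+1}=Z_\lambda$, and we let $\mu_\lambda$ be the canonical map
$FZ_\lambda\to\varprojlim FZ_\xi$. Then
$p_{\lambda,\xi+1}\mu_\lambda=F(p_{\lambda,\xi})$, so
$p_{\lambda,\xi}\mu_\lambda=\mu_\xi F(p_{\lambda,\xi})$. The map $\mu_\lambda$ is
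the direct sum of the identity of $k$ and the dual of the injection
$\varinjlim Z_\xi^*\to Z_\lambda^*$. Hence it is surjective.

Assertion c) follows from (\ref{growth}) and the surjectivity of the transition
maps. Finally, the image of $z_\xi$ has codimension at most one, so it contains a
hyperplane of $Z_\xi$. For d), choose $e$ outside this hyperplane, and choose $T$
mapping isomorphically onto it.
\end{pf}

\section{A derived category which is not locally small}\label{zfc}

Let $\CH$ be the following category. Its objects are vector spaces $M$ with a
linear map $\partial:M\to M^{**}$ such that $\partial^{**}\partial=0$. Its
morphisms are the linear maps $f$ with $\partial f=f^{**}\partial$. This is a
trivial extension of the category of vector spaces, in the sense of \cite{FGR}.
Put $\sigma M=\ker\partial$. By exactness of the double dual, the condition on
$\partial$ says that it takes values in $(\sigma M)^{**}$.

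For a vector space $Z$, let $J(Z)=Z\oplus Z^{**}$, with
$\partial(x,\varphi)=\iota^{**}(\varphi)$, where $\iota:Z\to J(Z)$ is the first
inclusion. Then $J(Z)\in\CH$ and $\sigma J(Z)=Z$. Let $S$ be $k$ with
$\partial=0$, so that $\CH(S,M)=\sigma M$.

\begin{lem}\label{hcat}
The category $\CH$ is abelian, complete and cocomplete, and has exact filtered
colimits. The functor $J$ is right adjoint to the forgetful functor. The object
$E=J(k)$ is an injective cogenerator, and $\Prod E$ is the class of injective
objects. It contains all $J(Z)$.
\end{lem}

\begin{pf}
Colimits are formed on the underlying spaces. So are kernels, because the double
dual is exact. Hence $\CH$ is abelian and cocomplete, with exact filtered
colimits.

A linear map $(h,h'):M\to Z\oplus Z^{**}$ is a morphism to $J(Z)$ if and only if
$h'=h^{**}\partial$ and $h'^{**}\partial=0$. The second equation follows from the
first, so we obtain the adjunction. Since the forgetful functor is exact and
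faithful, all $J(Z)$ are injective and $J(k)$ is a cogenerator.

Every object is the kernel of a map $J(Z)\to J(Z')$, and
$\prod J(Z_i)=J(\prod Z_i)$. Therefore all products exist. The last assertions
follow because every vector space is a summand of a power of $k$.
\end{pf}

\begin{thm}\label{mainzfc}
The injective cogenerator $E$ of $\CH$ has none of the properties {\rm(P1)},
{\rm(P2)} and {\rm(P3)}. More precisely, let $X$ be the complex with $S$ in every
degree and zero differential. Then the morphisms $S\to X$ in the derived category
of $\CH$ form a proper class, and there is no quasi--isomorphism from $X$ to a
complex of injectives.
\end{thm}

\begin{pf}
Since $\CH(M,E)=M^*$, the $E$-equivalences are the quasi--isomorphisms.

For a pair $(Z,z)$, let $I(Z,z)$ be the complex with $J(Z)$ in every degree and
differential $(x,\varphi)\mapsto(z(\varphi),0)$. This is a morphism of $\CH$ with
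square zero, and the construction is functorial in the pair. The complexes
$I_\xi=I(Z_\xi,z_\xi)$ form an $E$-tower. Indeed, at limit ordinals the relevant
map is an isomorphism, because $J$ preserves limits. At successors it is split
surjective in each degree, and by Lemma \ref{duals} b) its kernel is $I(K,0)$,
which has zero differential. Thus every $I_\xi$ is $E$-local.

Fix $\xi>0$, and take $e$ and $T$ from Lemma \ref{duals} d). The subobjects
$Z_\xi\oplus T\subseteq J(Z_\xi)$ form a subcomplex $X'\subseteq I_\xi$. Its
cohomology is $Z_\xi/z_\xi(T)$ in every degree. Hence the map $X\to X'$ given in
every degree by $1\mapsto(e,0)$ is a quasi--isomorphism. The complex
$\CH(S,I_\xi)$ has $Z_\xi$ in every degree and zero differential, and it
coincides with $\CH(S,X')$. So $\Htp\CH(S,X')$ maps onto
$\Htp\CH(S,I_\xi)=Z_\xi$. Lemmas \ref{duals} c) and \ref{formal} c) give the first
assertion.

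For the second, consider the natural sequence
\[0\la\sigma M\la M\stackrel{\partial}\la(\sigma M)^{**}\la0.\]
It is exact for $M=J(Z)$, and hence for every injective $M$. Suppose that
$X\to I$ is a quasi--isomorphism to a complex of injectives, and put
$W^n=H^n(\sigma I)$. This map factors through $\sigma I$, so each
$W^n\to H^n(I)\cong k$ is surjective. The long exact sequence therefore breaks
into sequences
\[0\la(W^n)^{**}\la W^{n+1}\la k\la0.\]
By (\ref{growth}) we get $\dim W^0>\dim W^{-1}>\dim W^{-2}>\cdots$, which is
impossible. So (P2) fails, and (P3) fails by Lemma \ref{formal} a).
\end{pf}

\begin{rem}
{\rm The injective objects of $\CH$ form an additive category with products,
split idempotents and a product generator. Thus \cite[Theorem 10]{M1} is false
without its hypothesis on kernels or images. Dually, $\CH\opp$ is a complete and
cocomplete abelian category with a projective generator, for which the
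quasi--isomorphisms are not the weak equivalences of any model structure. So the
existence theorem of \cite{CH} needs some additional hypothesis, even for the
class of ordinary projectives.}
\end{rem}

\section{Relative derived categories of modules}\label{modules}

To produce double duals in a module category, we combine two modules whose
products behave in opposite ways. One is finite dimensional. The other is built
from a nonzero vector space $N$ and a set $\Omega\subseteq\End_k(N)$, containing
the identity, which satisfy the following condition:
\begin{itemize}
\item[($*$)] For every set $A$, each linear map $N^A\to N$ which commutes with
all $\omega\in\Omega$ is a finite $k$-linear combination of projections.
\end{itemize}

\begin{lem}\label{slender} Condition $(*)$ holds in the following cases.
\begin{itemize}
\item[{\rm a)}] There is no measurable cardinal, $k$ is finite or countable,
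$N=k[t]$ and $\Omega=\{1,t,\delta\}$. Here $\delta(1)=0$ and
$\delta(t^{n+1})=t^n$.
\item[{\rm b)}] There is no measurable cardinal above the infinite cardinal
$\theta$, $k=\mathbb F_2$, $N=k^{(\theta)}$ and $\Omega=\End_k(N)$.
\end{itemize}
\end{lem}

\begin{pf}
a) A countable principal ideal domain which is not a field is slender. By
\L o\'s's theorem \cite[Chapter III, \S\S 2--3]{EM}, every $k[t]$-linear map
$k[t]^A\to k[t]$ is therefore a finite sum $\sum q_i\,\mathrm{pr}_i$ with
$q_i\in k[t]$. If the map commutes with $\delta$, evaluation at the $i$-th unit
vector gives $\delta(q_i)=0$. So $q_i\in k$.

b) Let $f:N^A\to N$ commute with $\Omega$, and fix $0\ne n\in N$. Commutation
with the operators $x\mapsto g(x)n$, for $g\in N^*$, shows that $f$ maps $(kn)^A$
into $kn$. It also shows that the resulting functional $\phi:k^A\to k$ satisfies
\[g(f(x))=\phi\big((g(x_i))_{i\in A}\big)\quad
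\hbox{for all }g\in N^*\hbox{ and }x\in N^A.\]
Identify $k^A$ with the set of subsets of $A$. Let $(A_j)_{j<\theta}$ be a
partition of $A$, with empty parts allowed, and let $x_i$ be the $j$-th basis
vector for $i\in A_j$. If $P\subseteq\theta$ is the finite support of $f(x)$,
then
\begin{equation}\label{finite}
\phi\Big(\bigcup_{j\in L}A_j\Big)=|L\cap P|\bmod 2\quad
\hbox{for all }L\subseteq\theta.
\end{equation}

Call a set {\em null} if $\phi$ vanishes on all its subsets. By (\ref{finite}),
the null sets form an ideal closed under unions of $\theta$ sets, and there is no
infinite disjoint family of non--null sets. The quotient Boolean algebra is thus
finite, and its atoms define $\theta^+$-complete ultrafilters on $A$. These are
principal, since the completeness of a non--principal one would be a measurable
cardinal above $\theta$. Hence the complement of some finite set is null. It
follows that $\phi$, and with it $f$, is a finite combination of projections.
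\end{pf}

Assume $(*)$. Consider the quiver with vertices $1,2,3,4$ and arrows
\[a:2\to1,\qquad b:1\to2,\qquad c:3\to2,\qquad
\omega:3\to4\quad(\omega\in\Omega).\]
Let $R$ be its path algebra over $k$ modulo all paths of length two. An
$R$-module is a representation $M=(M_1,M_2,M_3,M_4)$ in which the composite maps
$ab$, $ba$ and $ac$ vanish. Fix a nonzero functional $\ell:N\to k$ and define
three modules:
\begin{itemize}
\item $S=(k,0,0,0)$;
\item $E_1=(k,k,0,0)$, with $a=1$ and $b=0$;
\item $E_2=(k,k,N,N)$, with $a=0$, $b=1$, $c=\ell$, and each $\omega$ acting as
itself.
\end{itemize}
Put $E=E_1\oplus E_2$. For vector spaces $Z$ and $Y$, the modules
\[J_1(Z)=E_1\otimes_kZ\quad\hbox{and}\quad J_2(Y)=\Hom_k(Y,E_2)\]
belong to $\Prod E$, and $E^A=J_1(k^A)\oplus J_2(k^{(A)})$. We also put
\[\sigma M=\Hom_R(S,M)=\ker(b:M_1\to M_2),\qquad \Phi(M)=\Hom_R(M,E_2).\]

\begin{lem}\label{homs} Let $M$ be an $R$-module.
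\begin{itemize}
\item[{\rm a)}] $\Hom_R(M,J_1(Z))\cong\Hom_k(M_1,Z)$.
\item[{\rm b)}] $\Phi(M)$ is the space of triples of linear maps $f_2:M_2\to k$,
$f_3:M_3\to N$ and $f_4:M_4\to N$ such that $f_2c=\ell f_3$ and
$f_4\omega=\omega f_3$ for all $\omega\in\Omega$.
\item[{\rm c)}] $\Phi(S)=0$ and $\Phi(J_1(Z))\cong Z^*$. Evaluation gives an
isomorphism $Y\cong\Phi(J_2(Y))$.
\item[{\rm d)}] There is a natural sequence
\[0\la\sigma M\la M_1\la\Phi(M)^*\la(\sigma M)^{**}\la0,\]
and it is exact for $M\in\Prod E$.
\end{itemize}
\end{lem}

\begin{pf}
a) A linear map $f_1:M_1\to Z$ forces $f_2=f_1a$. The other conditions on a
homomorphism follow from $ab=0$ and $ac=0$.

b) The arrow $b$ forces $f_1=f_2b$, and then $f_1a=0$ because $ba=0$.

c) The first two assertions follow from b). For $M=J_2(Y)$, the arrow
$1\in\Omega$ gives $f_3=f_4$. By $(*)$, this map is the evaluation at a unique
$y\in Y$. Since $c$ is surjective on $M$, the map $f_2$ is also the evaluation at
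$y$.

d) The map $M_1\to\Phi(M)^*$ sends $x$ to $f\mapsto f_1(x)$. The next map is dual
to the map $(\sigma M)^*\to\Phi(M)$ given by $g\mapsto(ga,0,0)$. This makes sense
because $ba=0$ and $ac=0$. For $J_1(Z)$ and $J_2(Y)$ the sequence becomes,
respectively,
\[0\to Z\stackrel{1}\to Z\stackrel{0}\to Z^{**}\stackrel{1}\to Z^{**}\to0
\quad\hbox{and}\quad 0\to0\to Y^*\stackrel{1}\to Y^*\to0\to0.\]
So it is exact for the powers of $E$, and hence for their summands.
\end{pf}

By a), a chain map is an $E$-equivalence exactly when it induces
quasi--isomorphisms under both functors $M\mapsto M_1$ and $\Phi$.

\begin{thm}\label{mainmod}
Assume $(*)$. Then the $R$-module $E$ has none of the properties {\rm(P1)},
{\rm(P2)} and {\rm(P3)}.
\end{thm}

\begin{pf}
Let $X$ be the complex with $S$ in even degrees and $0$ in odd degrees. For a
pair $(Z,z)$, consider the complex
\[I(Z,z):\qquad\cdots\la J_1(Z)\stackrel{u}\la J_2(Z^*)\stackrel{v}\la
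J_1(Z)\stackrel{u}\la J_2(Z^*)\la\cdots,\]
with $J_1(Z)$ in even degrees. The map $u$ is the canonical map $Z\to Z^{**}$ at
vertex $2$, and is zero elsewhere. The map $v$ is $z:Z^{**}\to Z$ at vertex $1$,
and is zero elsewhere. Both are homomorphisms, $uv=0=vu$, and $I(Z,z)$ is
functorial in the pair.

The complexes $I_\xi=I(Z_\xi,z_\xi)$ form an $E$-tower. At a successor ordinal
the map is split surjective in each degree. Its kernel is $I(K,0)$, which is a
product of complexes with two terms. At a limit ordinal $\lambda$ the map is an
isomorphism in even degrees, since $E_1$ is finite dimensional. In odd degrees it
is obtained by applying $J_2$ to the injection
$\varinjlim Z_\xi^*\to Z_\lambda^*$. So it is split surjective, and its kernel is
concentrated in odd degrees, with entries in $\Prod E$. Thus every $I_\xi$ is
$E$-local.

Fix $\xi>0$, write $(Z,z)=(Z_\xi,z_\xi)$, and take $e$ and $T$ from Lemma
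\ref{duals} d). Let $M\subseteq J_2(Z^*)$ have $M_1=T$ and agree with $J_2(Z^*)$
at the other vertices. It is a submodule, because $a$ acts as zero, and it
contains the image of $u$. Replacing the odd terms of $I_\xi$ by $M$ gives a
subcomplex $X'$. The vector $e$ defines a chain map $w:X\to X'$.

We claim that $w$ is an $E$-equivalence. At vertex $1$ the complex $X'$ is
\[\cdots\la Z\stackrel{0}\la T\stackrel{z}\la Z\stackrel{0}\la T\la\cdots,\]
so $w$ is a quasi--isomorphism there. By Lemma \ref{homs} b) and c), we have
$\Phi(M)=\Phi(J_2(Z^*))=Z^*$, and $\Phi(u)$ is the identity of $Z^*$. Hence
$\Phi(X')$ is acyclic. Since $\Phi(X)=0$, the claim follows.

Both $\sigma X'$ and $\sigma I_\xi$ have $Z$ in even degrees and $0$ in odd
degrees. Thus the homotopy classes $S\to X'$ map onto the space $Z_\xi$ of
homotopy classes $S\to I_\xi$. By Lemmas \ref{duals} c) and \ref{formal} c),
property (P1) fails.

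Now suppose that $X\to I$ is an $E$-equivalence, where $I$ has entries in
$\Prod E$. Write $V$ for the complex of vector spaces underlying $I$ at vertex
$1$, and put $C=V/\sigma I$ and $W^n=H^n(\sigma I)$. Lemma \ref{homs} d) gives
exact sequences of complexes
\[0\to\sigma I\to V\to C\to0\quad\hbox{and}\quad
0\to C\to\Phi(I)^*\to(\sigma I)^{**}\to0.\]
The complex $\Phi(I)$ is acyclic, so $H^{n+1}(C)\cong(W^n)^{**}$. The
quasi--isomorphism $X_1\to V$ factors through $\sigma I$, so all the maps
$W^n\to H^n(V)$ are surjective. For even $n$ we obtain an exact sequence
\[0\la(W^n)^{**}\la W^{n+2}\la k\la0.\]
Then $\dim W^0>\dim W^{-2}>\dim W^{-4}>\cdots$, which is impossible. So (P2)
fails, and therefore (P3) fails too.
\end{pf}

The example can be moved to a hereditary ring, and the module can be made a
cogenerator. The relative derived category is then the derived category of an
exact structure on the module category which has enough injectives.

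\begin{cor}\label{kronecker}
Suppose that there is no measurable cardinal. Let $\Lambda$ be the path algebra,
over a finite or countable field $k$, of the quiver with two vertices and three
parallel arrows. Then there is a countable cogenerator $E'$ of $\Mod\Lambda$
which has none of the properties {\rm(P1)}, {\rm(P2)} and {\rm(P3)}.
\end{cor}

\begin{pf}
Construct $R$ and $E$ from Lemma \ref{slender} a). Then $R$ is finite
dimensional and $E$ is countable. We use Brenner's embedding \cite{Bre}. Let
$r_1,\dots,r_n$ generate $R$. For an $R$-module $M$, let $GM$ have $M^{n+2}$ at
both vertices. The first arrow is the identity. The second is the matrix with
identities just above the diagonal. The third has identities on the first
subdiagonal and the actions of $r_1,\dots,r_n$ on the second subdiagonal. All
other entries are zero.

A homomorphism $GM\to GM'$ is given by a single matrix. Commutation with the
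second arrow makes this matrix upper triangular with constant diagonal.
Commutation with the third makes it lower triangular, and then makes its diagonal
entry $R$-linear. So $G$ is fully faithful, and it clearly preserves limits.

Consequently $G$ identifies $\Prod E$ with $\Prod{GE}$, preserves and reflects
the respective equivalences, and sends $E$-towers to $GE$-towers. The proof of
Theorem \ref{mainmod} now shows that $GE$ has neither (P1) nor (P2).

Put $E'=GE\oplus\Hom_k(\Lambda,k)$. An $E'$-equivalence is a $GE$-equivalence
which is also a quasi--isomorphism. There is no nonzero map from an injective
module to a module $GM$. Indeed, its image would be injective, because $\Lambda$
is hereditary. But the first arrow has nonzero kernel on every nonzero injective
module, and zero kernel on $GM$.

It follows that each $P\in\Prod{E'}$ has a largest injective submodule $tP$,
functorial in $P$, with $P/tP\in\Prod{GE}$. This is clear for powers of $E'$ and
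passes to summands. For a complex $I$ with entries in $\Prod{E'}$, the map
$I\to I/tI$ is a $GE$-equivalence. So (P2) for $E'$ would imply (P2) for $GE$.
Hence $E'$ has neither (P2) nor (P3).

Finally, for a complex $Y$, form the functorial triangle
\[Y^a\la Y\la\mathbf iY\la Y^a[1],\]
where $Y^a$ is acyclic and $\mathbf iY$ is a K-injective complex of injectives
\cite{Sp}. The map $Y^a\to Y$ is a $GE$-equivalence, because
$\Hom_\Lambda(\mathbf iY,GE)=0$. So $w^a$ is an $E'$-equivalence whenever $w$ is a
$GE$-equivalence. Therefore the canonical map
\[\D_{E'}(\Mod\Lambda)(Y^a,X^a)\la\D_{GE}(\Mod\Lambda)(Y,X)\]
is surjective: the fraction $w^{-1}f$ is the image of $(w^a)^{-1}f^a$. Thus (P1)
fails for $E'$.
\end{pf}

\section{The role of large cardinals}\label{large}

We now show that a set--theoretic hypothesis was needed in Section
\ref{modules}. The first argument below adapts the use of compact cardinals for
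radicals of abelian groups \cite{EA}. The second follows the use of Vop\v enka's
principle in \cite{CGR}.

\begin{prop}\label{positive}
Let $R$ be any ring and let $E$ be any $R$-module.
\begin{itemize}
\item[{\rm a)}] If there is a strongly compact cardinal $\kappa>|E|$, then
$\D_E(\Mod R)$ is locally small.
\item[{\rm b)}] If Vop\v enka's principle holds, then every complex has an
$E$-resolution.
\end{itemize}
\end{prop}

\begin{pf}
a) Since $|E|<\kappa$, every family of elements of $E$ is almost everywhere
constant with respect to a $\kappa$-complete ultrafilter. So we may take
pointwise limits of homomorphisms to $E$ along such an ultrafilter. By a cocycle
or coboundary on a complex $A$ we mean one in $\Hom_R(A,E)$.

Let $B$ be $E$-acyclic, let $A\subseteq B$ be a subcomplex, and let $c$ be a
cocycle on $A$ which is not a coboundary. We claim that there is a set $s$ of
fewer than $\kappa$ homogeneous elements of $B$ such that $c$ does not extend to
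a cocycle on the subcomplex generated by $A$ and $s$. Otherwise choose an
extension $c_s$ for every $s$. Their limit along a fine $\kappa$-complete
ultrafilter is a cocycle on $B$ extending $c$. It is a coboundary, and so is $c$,
a contradiction.

Let $A^+$ be generated by $A$ and one such set $s$ for each $c$. Every cocycle on
$A^+$ restricts to a coboundary on $A$, and $|A^+|\le2^{|A|+|R|+\kappa}$. Put
$A_0=A$ and $A_{\xi+1}=A_\xi^+$, and take unions at limit ordinals. Let
$B'=A_\kappa$. A cocycle on $B'$ restricts on each $A_\xi$, for $\xi<\kappa$, to
the coboundary of some $h_\xi$. It is then the coboundary of the limit of the
$h_\xi$ along a non--principal $\kappa$-complete ultrafilter on $\kappa$. Thus
$B'$ is $E$-acyclic, and its cardinality is bounded in terms of $|A|$, $|R|$ and
$\kappa$.

Now represent a morphism $Y\to X$ by a fraction $Y\leftarrow Y'\to X$. There is a
triangle $Y'\to Y\to B\to Y'[1]$ with $B$ being $E$-acyclic. Apply the
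construction to the image $A$ of $Y\to B$, and let $Y''$ be the shifted cone of
$Y\to B'$. The $E$-equivalence $Y''\to Y$ factors through $Y'$, up to homotopy.
So our morphism is represented by a fraction through $Y''$. The cardinality of
$Y''$ is bounded independently of the morphism, and hence a set of fractions
suffices.

b) Let $\CL$ be the class of $E$-local complexes with entries in $\Prod E$. It is
closed under products and retracts in the locally presentable category
$\Cpx{\Mod R}$. Under Vop\v enka's principle every such class is weakly
reflective \cite[Theorem 6.26]{AR}. So every complex has an $\CL$-preenvelope in
$\Cpx{\Mod R}$, and hence in $\Htp{\Mod R}$.

The closure of $\CL$ under isomorphisms in $\Htp{\Mod R}$ is a colocalizing
subcategory. By \cite[Corollary 6]{M1}, the inclusion of a preenveloping
colocalizing subcategory has a left adjoint. Each unit map $X\to I$ of this
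adjunction is an $E$-equivalence, because $\CL$ contains all shifts of $E$.
\end{pf}

\begin{thm}\label{independence}
Consider the following assertions, where $R$ runs over all rings and $E$ over all
$R$-modules:
\begin{itemize}
\item[{\rm (i)}] Every complex of $R$-modules has an $E$-resolution.
\item[{\rm (ii)}] The relative derived category $\D_E(\Mod R)$ is locally small.
\end{itemize}
Vop\v enka's principle implies {\rm(i)}, and {\rm(i)} implies {\rm(ii)}. A proper
class of strongly compact cardinals also implies {\rm(ii)}. Conversely, each of
{\rm(i)} and {\rm(ii)} implies that there is a proper class of measurable
cardinals. The same conclusion follows if $\Htp{\Prod E}\opp$ always satisfies
Brown representability, or if the $E$-equivalences are always the weak
equivalences of a model structure.
\end{thm}

\begin{pf}
The positive assertions are Proposition \ref{positive} and the observation
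preceding Lemma \ref{formal}. If the measurable cardinals form a set, Lemma
\ref{slender} b) provides $N$ and $\Omega$ satisfying $(*)$. Theorem
\ref{mainmod} and Lemma \ref{formal} b) then give the converses.
\end{pf}

There is no measurable cardinal in G\"odel's constructible universe. So (i) and
(ii) are independent of ZFC, provided that Vop\v enka's principle is consistent.
The dependence is visible in a single example. For the countable module $E'$ of
Corollary \ref{kronecker}, the category $\D_{E'}(\Mod\Lambda)$ is locally small
if there is a strongly compact cardinal, and is not if there is no measurable
cardinal.

\begin{rem}
{\rm Each summand of the module $E=E_1\oplus E_2$ in Theorem \ref{mainmod} is
harmless by itself. By Lemma \ref{homs}, the natural maps $Y\to J_1(Y_1)$ and
$Y\to J_2(\Phi(Y))$ are respectively an $E_1$-equivalence and an
$E_2$-equivalence. Their targets are local, because every complex of vector
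spaces is a product of complexes with at most two terms. Thus the $E_1$-acyclic
and the $E_2$-acyclic complexes form two coreflective localizing subcategories of
$\Htp{\Mod R}$ whose intersection is not coreflective. The examples of missing
adjoints in \cite[Theorem 3]{MS} and \cite[Example 14]{M1} are defined by proper
classes of modules. Here one module suffices.}
\end{rem}

\begin{rem}
{\rm Theorem \ref{mainmod} shows that the cohomological functor represented by
$E$ has no Bousfield localization on $\Htp{\Mod R}$. It does not settle
Bousfield's problem for spectra or for derived categories of rings. In those
categories the higher extensions from products of $E_2$ to $E_2$ would intervene,
and condition $(*)$ does not control them. We also do not know the exact large
cardinal strength of (i) and (ii), or whether they can fail over $\mathbb Z$.}
\end{rem}

\end{document}
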